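\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}{Notation}[section]
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\secref}[1]{Sec.~\ref{#1}}
\newcommand{\thmref}[1]{Thm.~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}
\newcommand{\corref}[1]{Cor.~\ref{#1}}

\title{Finding Hidden Cliques Faster,\\ with Exponentially Small Failure Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hidden clique problem asks for a clique of size $k=c\sqrt n$ that has been planted in a random graph on $n$ vertices. Dekel, Gurel-Gurevich and Peres find it in time $O(n^2)$ when $c\ge1.261$, with failure probability $\e^{-\Omega(n^{\varepsilon_0})}$ for some $\varepsilon_0<\frac12$. We find it in time $O(n^2)$ for every $c>1/\sqrt\e$, the message passing threshold of Deshpande and Montanari, with failure probability $\e^{-\Theta(\sqrt n)}$. The order $\sqrt n$ is optimal.

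For small $c$, the best known running time has been $n^{(1+o(1))\log_2(1/c)}$. It comes from the seeding method of Alon, Krivelevich and Sudakov, whose lower order term was recently improved by Kunisky and Mao. We improve the leading term, to $n^{(15/16+o(1))\log_2(1/c)}$. We also lower the leading constant in the exponent of the seeding method for cliques of size $n^\kappa$, for every $0<\kappa<\frac12$.
\end{abstract}

\section{Introduction}
A graph from the hidden clique model $G(n,\frac12,k)$ is obtained by joining all pairs in a uniformly random set $K$ of $k$ vertices, and tossing a fair coin for each remaining pair. The problem of recovering $K$ goes back to Jerrum \cite{Jerrum} and Ku\v cera \cite{Kucera}. Alon, Krivelevich and Sudakov \cite{AKS} solved it in polynomial time when $k=c\sqrt n$, for any fixed $c>0$. No such algorithm is known for $k=o(\sqrt n)$, so the question becomes how the running time depends on $c$.

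At one end of the range, Dekel, Gurel-Gurevich and Peres \cite{DGP} gave an algorithm that takes linear time, that is, time $O(n^2)$. Their main theorem covers $c$ above roughly $1.65$, and a variant covers $c\ge1.261$. The failure probability is $\e^{-\Omega(n^{\varepsilon_0})}$ with $\varepsilon_0=\varepsilon_0(c)<\frac12$. Deshpande and Montanari \cite{DM} reached every $c>1/\sqrt\e\approx0.607$, in time $O(n^2\log n)$ and with failure probability $o(1)$. At the other end, for small $c$, the fastest algorithm is that of Kunisky and Mao \cite{KM}. It takes time $n^{\log(1/c)+O(1)}$. (Logarithms are to base $2$.) This paper improves the results at both ends.

Our two algorithms each have three phases, and differ in the first. That phase sets aside a random set $W$ of vertices. Without reading any pair inside $W$, it produces a small set $U_0\subseteq W$ that contains much of $K\cap W$. The second phase uses the pairs inside $W$, a random portion in each round, to remove almost all non-clique vertices. The third phase returns the vertices that have many neighbors in the resulting set.

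In the linear time algorithm, the first phase is message passing between a constant number of vertex classes. The message sent to a class is computed with that class deleted. Thus each step uses almost the whole graph, as in \cite{DM}, and yet sums over independent edges, as in \cite{DGP}.

\begin{theorem}\label{linear}
Fix $c>1/\sqrt\e$ and let $k=\lceil c\sqrt n\rceil$. There is an algorithm that runs in time $O(n^2)$ and finds the hidden clique in $G(n,\frac12,k)$ with probability at least $1-\e^{-\Omega(\sqrt n)}$. Every algorithm, regardless of its running time, fails with probability at least $2^{-k-1}$.
\end{theorem}

For small $c$, the first phase guesses a \emph{seed} of $r$ clique vertices. It then scores each vertex by a signed count of the $s$-cliques in the common neighborhood of the seed. Seeding alone requires $r\approx2\log(1/c)$, and there are about $n^{r/2}$ guesses to try. With the clique count, $r+s/2\approx2\log(1/c)$ suffices. If the seed is split into two halves, the counts for all guesses are the entries of one thin matrix product. This lets $s$ be a constant fraction of $r$ at almost no cost per guess.

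\begin{theorem}\label{small}
For every $\varepsilon>0$ there are $\delta,C>0$ with the following property. If $k=c\sqrt n$ with $n^{-\delta}\le c\le1$, then the hidden clique in $G(n,\frac12,k)$ can be found in time
\[
O\big(n^{(\frac{15}{16}+\varepsilon)\log(1/c)+C}\big)
\]
with probability at least $1-\e^{-\Omega(c^2\sqrt n)}$. The implied constants depend only on $\varepsilon$.
\end{theorem}

Here $c$ may depend on $n$. For instance, a clique of size $\sqrt n/\log n$ is found in time $n^{(15/16+o(1))\log\log n}$. The value $15/16$ uses a recent bound on rectangular matrix multiplication \cite{Uznanski,ABZ}. With the older bound of \cite{VXXZ}, the same proof gives $0.962$. \thmref{small} is proved in \secref{variation}, and cliques of size $n^\kappa$ are treated in \secref{polysmall}.

\subsection{Related Work}
The first linear time algorithm for $k=\Theta(\sqrt n)$ is due to Feige and Ron \cite{FR}. It succeeds with probability $2/3$ when $c$ is large. The threshold $1/\sqrt\e$, the exponential weight function, and the recursion $\mu\mapsto c\,\e^{\mu^2/2}$ used below all come from \cite{DM}. There they are justified by the method of moments, and the factor $\log n$ in the running time comes from a final power iteration. \thmref{linear} does not lower this threshold. It attains it in linear time with a failure exponent of optimal order. Hirahara and Shimizu \cite{HS} amplify the success probability of planted clique algorithms by general reductions, which concern polynomial time rather than linear time.

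Deleting vertex classes along a recursion is a relative of color-coding \cite{AYZ}, which \cite{KM} use to count signed subgraphs. Withholding vertices for a later cleaning step is also a known device; see, for example, \cite{HWX,KM}.

Seeds were introduced in \cite{AKS}. Combined with \cite{DM}, random seeds of size $r$ give time $n^{2+r/2+o(1)}$ for $c>(2^r\e)^{-1/2}$. Let $\omega(\beta)$ be the exponent of multiplying an $N\times N^\beta$ matrix by an $N^\beta\times N$ matrix over $\mathbb Q$. Kunisky and Mao \cite{KM} process all the seeds together by matrix multiplication, which lowers the time to $n^{\omega(r/2)+o(1)}$. For small $c$ they obtain the exponent $\log(1/c)+0.978$. Since $\omega(r/2)\ge1+r/2$, faster matrix multiplication cannot change the leading coefficient in their bound.

Building on OpenAI's proof that $\omega(1)\le9/4$ \cite{OpenAI}, Uzna\'nski \cite{Uznanski} showed that $\omega(\frac12)=2$. Hence the algorithm of \cite{KM} now handles $c>1/\sqrt{2\e}$ in time $n^{2+o(1)}$, though not in time $O(n^2)$. The gain in \thmref{small} is for small $c$, and we do not improve the exponents of \cite{KM} for moderate $c$.

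Counting cliques by matrix multiplication is due to Ne\v set\v ril and Poljak \cite{NP}. Splitting a guess in two and testing all pairs of halves by a matrix product is familiar from other problems, such as Valiant's algorithm for noisy parities \cite{Valiant}.

\section{Proof of \thmref{linear}}
Our algorithms are given $k$. They run on a random access machine whose word length is logarithmic in the time bound, and which draws a uniform integer from a given range in one step. In the analysis of an algorithm's failure probability, $K$ is an arbitrary fixed $k$-set. We assume throughout that $n$ is large. The probabilistic inequalities we need are collected in Appendix~\ref{app}.

\begin{notation}
For distinct vertices of $G=(V,E)$, let $A_{uv}=1$ if $u$ and $v$ are adjacent and $A_{uv}=-1$ otherwise. A pair is \emph{free} if it is not contained in $K$, so the signs of the free pairs are independent and uniform. We write $d_U(v)$ for the number of neighbors of $v$ in $U$, and $Z$ for a standard Gaussian variable.
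\end{notation}

The task of the first phase is to produce the following object.

\begin{definition}\label{hint}
Let $C_0=10^6$, and let $\ell,m$ be numbers such that
\begin{equation}\label{lm}
n^{1/3}\le\ell\le m\le n\qquad\text{and}\qquad \ell^2\ge C_0\,m\log(2n/m).
\end{equation}
Sets $U_0\subseteq W\subseteq V$ form an \emph{$(\ell,m)$-hint} if
\[
\ell\le|W\cap K|\le1.1\ell,\qquad |U_0\cap K|\ge\ell/2,\qquad |U_0\setminus K|\le m.
\]
\end{definition}

\subsection{Correctness of the three phases}

\subsubsection{The first phase: producing a hint}
We choose the constants in the following order. All of them depend only on $c$, as do the implied constants in this part.

Pick a rational $0<a\le0.04$ such that $\sigma=c(1-a)^5>1/\sqrt\e$, and define
\[
\mu_0=\sigma,\qquad \mu_{t+1}=\sigma\,\e^{\mu_t^2/2}.
\]
Since $\e^x\ge\e x$, we have $\mu_{t+1}^2\ge\e\sigma^2\mu_t^2$, so $\mu_t\to\infty$. Next put
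\[
\ell=0.96\,ak,\qquad m=6\e^{-M^2/2}n,
\]
where the integer $M$ is so large that $\e^{-M^2/2}\le1/20$ and \eqref{lm} holds for large $n$. This is possible because $\ell^2/n\ge(0.96ac)^2$, while $z\log(2/z)\to0$ as $z\to0$. Finally choose integers $t_*\ge1$ with $\mu_{t_*}\ge2M$, and $q\ge t_*/a$.

\begin{lemma}\label{step}
For every $t$ there is a nondecreasing step function $f_t:\R\to\{1,2,\dots\}$, with finitely many jumps, all at rational points, such that
\[
\E f_t(\mu_t+Z)\ge(1-a)\,\e^{\mu_t^2/2}\big(\E f_t(Z)^2\big)^{1/2}.
\]
\end{lemma}
\begin{proof}
For $f(z)=\e^{\mu_tz}$ we have $\E f(\mu_t+Z)=\e^{3\mu_t^2/2}$ and $(\E f(Z)^2)^{1/2}=\e^{\mu_t^2}$. Approximate $f$ pointwise by nondecreasing finite step functions that have rational jump points and positive rational values, and are bounded by $1+f$. By dominated convergence one of them satisfies the inequality. Multiply it by a common denominator of its values.
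\end{proof}

The algorithm places each vertex independently in $W$ with probability $a$, and in each of the classes $V_1,\dots,V_q$ with probability $b=(1-a)/q$. Except with probability $\e^{-\Omega(k)}$,
\begin{equation}\label{balanced}
|V_i|=(1\pm a)bn,\qquad |V_i\cap K|=(1\pm a)bk,\qquad \ell\le|W\cap K|\le1.1\ell
\end{equation}
for all $i$. We fix such a partition.

For $S\subseteq[q]$ let $V_S=\bigcup_{i\in S}V_i$. Call $(t,S)$ \emph{admissible} if $0\le t\le t_*$ and $|S|\ge q-t_*+t$. In that case $|S|b\ge(1-a)^2$. For every admissible pair the algorithm computes weights $y_{t,S}$ on $V_S$ and scores $x_{t,S}$ outside $V_S$. It starts from $y_{0,S}\equiv1$ and sets
\begin{align*}
x_{t,S}(v)&=\frac1{\|y_{t,S}\|_2}\sum_{u\in V_S}A_{uv}\,y_{t,S}(u)&&(v\notin V_S),\\
y_{t+1,S}(v)&=f_t\big(x_{t,S\setminus\{i\}}(v)\big)&&(v\in V_i,\ i\in S).
\end{align*}
The output of the phase is
\[
U_0=\{v\in W: x_{t_*,[q]}(v)\ge M\}.
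\]
We measure the quality of a weight vector by
\[
\sig(t,S)=\frac1{\|y_{t,S}\|_2}\sum_{u\in V_S\cap K}y_{t,S}(u).
\]

\begin{lemma}\label{fresh}
Let $(t,S)$ be admissible and condition on the induced graph $G[V_S]$. Then $\sig(t,S)$ is determined, and for $v\notin V_S$ we can write
\[
x_{t,S}(v)=\sig(t,S)\,\mathbf 1_{v\in K}+\xi_v
\]
with independent $\xi_v$. The distribution function of each $\xi_v$ is uniformly within $O(n^{-1/2})$ of that of $Z$. For $z>0$, both $\pr(\xi_v\ge z)$ and $\pr(\xi_v\le-z)$ are at most $\e^{-z^2/2}$.
\end{lemma}
\begin{proof}
By induction on $t$, the vector $y_{t,S}$ is a function of $G[V_S]$. Let $\xi_v$ be the contribution of the free pairs to $x_{t,S}(v)$. These pairs do not lie inside $V_S$, and different vertices $v$ use different pairs. This gives independence.

The weights lie between $1$ and a constant, and $|V_S|=\Theta(n)$. So $\xi_v$ is a sum of independent signs with coefficients $O(n^{-1/2})$. The squares of the coefficients sum to $1$ if $v\notin K$, and to a number between $1-O(k/n)$ and $1$ if $v\in K$. Now apply Theorems \ref{BE} and \ref{hoeffding}.
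\end{proof}

\begin{lemma}\label{growth}
Except with probability $\e^{-\Omega(k)}$, we have $\sig(t,S)\ge\mu_t$ for all admissible $(t,S)$.
\end{lemma}
\begin{proof}
For $t=0$, \eqref{balanced} gives
\[
\sig(0,S)=\frac{|V_S\cap K|}{\sqrt{|V_S|}}\ge\frac{1-a}{\sqrt{1+a}}\,c\sqrt{|S|b}\ge\sigma.
\]
Let $(t+1,S)$ be admissible and $i\in S$. Condition on $G[V_{S\setminus\{i\}}]$, and suppose that $\sig(t,S\setminus\{i\})\ge\mu_t$. By \lemref{fresh}, the bounded variables $y(v)=y_{t+1,S}(v)$, $v\in V_i$, are independent. As $f_t$ is a nondecreasing finite step function, the same lemma gives
\[
\E y(v)\ge\E f_t(\mu_t+Z)-o(1)\quad(v\in K),\qquad
\E y(v)^2\le\E f_t(Z)^2+o(1)\quad(v\notin K).
\]
The clique vertices contribute only $O(k)=o(n)$ to the sum of squares. By \eqref{balanced} and \thmref{hoeffding}, except with conditional probability $\e^{-\Omega(k)}$,
\begin{equation}\label{class}
\sum_{v\in V_i\cap K}y(v)\ge(1-a)^2bk\,\E f_t(\mu_t+Z),\qquad
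\sum_{v\in V_i}y(v)^2\le(1+a)^2bn\,\E f_t(Z)^2.
\end{equation}
There are $O(1)$ triples $(t,S,i)$. By a union bound we may assume that, for each of them, $\sig(t,S\setminus\{i\})\ge\mu_t$ implies \eqref{class}. No independence between classes is needed here.

Now induct on $t$. Summing \eqref{class} over $i\in S$ and using \lemref{step}, we get
\[
\sig(t+1,S)\ge\frac{(1-a)^2}{1+a}\,c\sqrt{|S|b}\,(1-a)\,\e^{\mu_t^2/2}\ge c(1-a)^5\e^{\mu_t^2/2}=\mu_{t+1}.\qedhere
\]
\end{proof}

\begin{cor}\label{firstphase}
Except with probability $\e^{-\Omega(k)}$, the sets $U_0\subseteq W$ form an $(\ell,m)$-hint.
\end{cor}
\begin{proof}
Condition on $G[V_{[q]}]$, with $\sig(t_*,[q])\ge2M$. By \lemref{fresh}, the vertices of $W$ enter $U_0$ independently. A non-clique vertex enters with probability at most $\e^{-M^2/2}$, and a clique vertex stays out with at most this probability. The expected numbers of these two errors are at most $m/6$ and $1.1\ell/20$. By \thmref{chernoff}, the actual numbers are below $m$ and $\ell/2$, except with probability $2^{-m}+2^{-\ell/2}$.
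\end{proof}

\subsubsection{The second phase: shrinking the hint}
In the last two phases $\ell$ and $m$ are any numbers satisfying \eqref{lm}, and the implied constants are absolute. We assume only that $W$ is chosen independently of the edges, and that $U_0$ is chosen without reading any pair inside $W$.

Let $m_j=8^{-j}m$ and $p_j=2^{-j-1}$, and let $J$ be the least integer with $m_J\le\ell/10$. Then $m_J>\ell/80$. So \eqref{lm} gives $8^J<80m/\ell\le\ell$, and hence $p_j\ge\frac12\ell^{-1/3}$ for $j\le J$.

Each pair $\{u,v\}\subseteq W$ independently receives at most one label. For $1\le j\le J$, each of the labels $(j,u)$ and $(j,v)$ has probability $p_j$. These probabilities sum to less than $1$. In round $j=1,\dots,J$ the algorithm computes
\[
z_j(v)=\sum_{\substack{u\in U_{j-1}\\ \{u,v\}\text{ has label }(j,v)}}A_{uv},\qquad
U_j=\{v\in W: z_j(v)\ge p_j\ell/8\}.
\]
Note that $U_j$ is selected from all of $W$. A clique vertex that is lost in one round can therefore return in the next, and losses do not accumulate.

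For $X\subseteq W\cap K$, call $v\in W\cap K$ \emph{$(j,X)$-poor} if fewer than $p_j\ell/4$ pairs $\{u,v\}$ with $u\in X$ have label $(j,v)$.

\begin{lemma}\label{labels}
Suppose $|W\cap K|\le1.1\ell$. Except with probability $\e^{-\Omega(\ell^{5/3})}$, for every $1\le j\le J$ and every $X\subseteq W\cap K$ with $|X|\ge\ell/2$, fewer than $\ell/20$ vertices are $(j,X)$-poor.
\end{lemma}
\begin{proof}
Fix $j$, $X$, and a set $Y\subseteq W\cap K$ of size $\lceil\ell/20\rceil$. Count the pairs $\{u,v\}$ with $u\in X$, $v\in Y$ and label $(j,v)$. A pair has at most one label, so this count is a sum of independent indicators. Its mean is at least $p_j|Y|(|X|-1)\ge p_j|Y|\ell/3=\Omega(\ell^{5/3})$. If every vertex of $Y$ is poor, the count is below $3/4$ of its mean. By \thmref{chernoff} this has probability $\e^{-\Omega(\ell^{5/3})}$. There are at most $J\cdot4^{1.1\ell}$ choices of $j,X,Y$.
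\end{proof}

\begin{lemma}\label{shrink}
Condition on $U_0\subseteq W$ being a given $(\ell,m)$-hint. Except with probability $\e^{-\Omega(\ell)}$, we have $|U_J\cap K|\ge0.9\ell$ and $|U_J\setminus K|\le0.1\ell$.
\end{lemma}
\begin{proof}
Fix labels that satisfy \lemref{labels}. Condition on the rounds before round $j$, and suppose that $|U_{j-1}\cap K|\ge\ell/2$ and $|U_{j-1}\setminus K|\le m_{j-1}$. The sums $z_j(v)$ use disjoint sets of pairs, none of which has been read before. Hence they are independent. Each has at most $m_{j-1}+1.1\ell\le12m_{j-1}$ terms.

If $v\notin K$, all the terms are free. If $v\in K$ is not $(j,U_{j-1}\cap K)$-poor, the terms that are not free add up to at least $p_j\ell/4$. In either case $v$ is misclassified only if the free terms deviate by $p_j\ell/8$ in a specified direction. By \thmref{hoeffding} and \eqref{lm}, this has probability at most
\[
\exp\Big(-\frac{(p_j\ell/8)^2}{24m_{j-1}}\Big)
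=\exp\Big(-\frac{2^j\ell^2}{49152\,m}\Big)
\le\Big(\frac m{2n}\Big)^{20\cdot2^j}\le\frac{m_j}{200n}.
\]
The last step uses $m/2n\le\frac12$ and $20\cdot2^j-1\ge3j+7$.

Thus the expected number of non-clique vertices in $U_j$ is at most $m_j/200$. The expected number of clique vertices of $W$ that are neither poor nor in $U_j$ is at most $1.1\ell/200$. By \thmref{chernoff}, the actual numbers are below $m_j$ and $\ell/20$, except with probability $2^{-m_j}+2^{-\ell/20}\le2\cdot2^{-\ell/80}$. In that case $|U_j\setminus K|\le m_j$ and $|U_j\cap K|\ge\ell-\ell/20-\ell/20$. The lemma follows by induction over the $J\le\log n$ rounds.
\end{proof}

\subsubsection{The third phase: completing the clique}
The algorithm returns $K^*=\{v\in V: d_{U_J}(v)\ge0.85\ell\}$.

\begin{lemma}\label{finish}
The second and third phases take time $O(n^2)$ on every input. The probability that $U_0\subseteq W$ is an $(\ell,m)$-hint and $K^*\ne K$ is $\e^{-\Omega(\ell)}$.
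\end{lemma}
\begin{proof}
Group the pairs by the round in their label. Each pair is then read at most once in the second phase, which costs $O(n^2+Jn)$. The third phase costs $O(n^2)$.

Given $W$ with $|W\cap K|\le1.1\ell$, \thmref{hoeffding} shows that every $v\notin K$ has $d_{W\cap K}(v)\le0.7\ell$, except with probability $n\e^{-\Omega(\ell)}=\e^{-\Omega(\ell)}$. Assume this and the conclusion of \lemref{shrink}. Then $d_{U_J}(v)\le0.8\ell$ for $v\notin K$, and $d_{U_J}(v)\ge0.9\ell-1$ for $v\in K$.
\end{proof}

\subsection{Running time and failure probability}
\begin{proof}[Proof of \thmref{linear}]
The first phase reads no pair inside $W$, and $\ell=\Theta(\sqrt n)$. So \corref{firstphase} and \lemref{finish} bound the failure probability by $\e^{-\Omega(\sqrt n)}$.

There are at most $(t_*+1)2^q=O(1)$ admissible pairs, and each costs one matrix-vector product. A score is an integer of size $O(n)$ divided by the square root of another such integer. It can be compared exactly with a fixed rational in constant time. The total time is therefore $O(n^2)$.

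For the lower bound, let $K$ be uniformly random. Given $G$, it is uniformly distributed over the $k$-cliques of $G$. With probability $2^{-k}$ the first vertex outside $K$ is adjacent to all of $K$. Then $G$ has at least two $k$-cliques, and any algorithm errs with conditional probability at least $\frac12$.
\end{proof}

\section{Refinements}

\subsection{A first phase for smaller cliques}\label{variation}
We prove the following statement, which makes the role of matrix multiplication explicit.

\begin{theorem}\label{general}
For every fixed $0<\beta\le1$, \thmref{small} holds with $15/16$ replaced by
\[
\theta(\beta)=\frac{4\,\omega(\beta)}{8+\beta},
\]
and with constants that may also depend on $\beta$.
\end{theorem}

Uzna\'nski \cite[Cor.~1.2]{Uznanski} proved that $\omega(\beta)\le1+\beta+\frac1{4\beta}$ for $\beta\ge\frac12$; see also \cite[Thm.~1.2]{ABZ}. So $\omega(\frac47)\le\frac{225}{112}$ and $\theta(\frac47)\le\frac{15}{16}$, and \thmref{small} follows. The earlier result $\omega(0.32)=2$ of \cite{VXXZ} gives $\theta(0.32)<0.962$.

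We first fix the parameters. Put
\[
L=2\log(1/c),\qquad D=\frac4\beta+\frac12,\qquad \Lambda=2^{D+2}.
\]
Let $s_0$ be a sufficiently large constant depending on $\beta$. Let $s\ge s_0$ be the least integer such that, with $r=2\lceil2s/\beta\rceil$,
\begin{equation}\label{choice}
r+\frac{s-1}2\ge L+\log\big(3\Lambda(s+2)\big).
\end{equation}
The left side lies between $Ds-\frac12$ and $Ds+\frac32$. Hence
\begin{equation}\label{sbounds}
L/D\le s\le L/D+O(\log(L+2)).
\end{equation}
In this subsection we set
\[
b=\frac1{s+2},\qquad \ell=0.96\,bk,\qquad m=24\cdot2^{-(D+1)s}n.
\]
Since $k^2=2^{-L}n$, inequality \eqref{choice} implies
\begin{equation}\label{key}
2bn\,2^{-r}\le2^{(s-1)/2}\,\ell^2/\Lambda.
\end{equation}
We will take $\delta\le1/20$. From \eqref{sbounds}, $D\ge4.5$ and $L\le2\delta\log n$, we get for large $n$
\begin{equation}\label{sizes}
2^{r+s}\le2^{(D+1)s}\le n^{3\delta},\qquad 2^{-s}\ell=\Omega(ck),\qquad ck\ge n^{0.4}.
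\end{equation}
In particular $n^{1/3}\le\ell\le m\le n$. Also, since $Ds\ge L$ and $s\ge s_0$,
\[
C_0\,m\log(2n/m)\le24C_0(D+1)s\,2^{-s}k^2\le\ell^2.
\]
So \eqref{lm} holds.

The algorithm is as follows.
\begin{enumerate}
\item Place each vertex independently and uniformly in one of the $s+2$ classes $H,W,V_1,\dots,V_s$.
\item Draw two lists $\mathcal L_1,\mathcal L_2$, each of $N=\lceil k(2n/k)^{r/2}\rceil$ independent uniform elements of $H^{r/2}$. A \emph{seed} is a pair $T=(T_1,T_2)\in\mathcal L_1\times\mathcal L_2$.
\item Call a set a \emph{transversal} if it consists of one vertex from each $V_i$. Let $\mathcal Q(T)$ be the family of transversals that are cliques and are completely joined to the vertices of $T$. For every seed $T$ and every $v\in W$, compute
\[
F_T(v)=\sum_{Q\in\mathcal Q(T)}\ \prod_{u\in Q}A_{uv}.
\]
\item For every seed $T$, run the second and third phases from $U_0(T)=\{v\in W:F_T(v)\ge\ell^s/2\}$. Return any resulting set that is a $k$-clique.
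\end{enumerate}

Except with probability $\e^{-\Omega(\ell)}$, each class has $(1\pm0.04)bn$ vertices, of which between $\ell$ and $1.1\ell$ are in $K$. We fix such a partition. Call a seed \emph{true} if it consists of $r$ distinct vertices of $K$.

\begin{lemma}\label{trueseed}
There is a true seed, except with probability $2\e^{-k}$.
\end{lemma}
\begin{proof}
Fix any set of at most $r/2$ vertices. A uniform element of $H^{r/2}$ consists of distinct clique vertices outside this set with probability at least $((\ell-r)/|H|)^{r/2}\ge(k/2n)^{r/2}\ge k/N$. Apply this first to $\mathcal L_1$ with the empty set, and then to $\mathcal L_2$ with the vertices just found.
\end{proof}

\begin{lemma}\label{regular}
Except with probability $\e^{-\Omega(ck)}$, the following hold for all $i$ and all $X\subseteq V\setminus(W\cup V_i)$.
\begin{enumerate}
\item[(a)] If $|X|\le r+s$, then $X$ has at most $2bn\,2^{-|X|}$ common neighbors in $V_i\setminus K$.
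\item[(b)] If $|X|\le s$ and $X\cap K=\emptyset$, then $X$ has at most $1.5\,\ell\,2^{-|X|}$ common neighbors in $V_i\cap K$.
\end{enumerate}
\end{lemma}
\begin{proof}
All the pairs involved are free. So the two counts are binomial, with means at most $1.04\,bn2^{-|X|}$ and $1.1\,\ell2^{-|X|}$. By \thmref{chernoff} and \eqref{sizes}, each bound fails with probability $\e^{-\Omega(ck)}$. There are $\e^{O(\log^2n)}$ choices of $i$ and $X$.
\end{proof}

The next lemma shows that the edges inside $Q$ do the work of about $s/2$ further seed vertices.

\begin{lemma}\label{moments}
Let $T$ be a true seed. Condition on a graph $G[V\setminus W]$ that satisfies \lemref{regular}. Then the variables $F_T(v)$, $v\in W$, are independent, and
\begin{align*}
\E F_T(v)&=0,&\operatorname{Var}F_T(v)&\le2^{-(D+1)s}\,\ell^{2s}&&\text{if }v\notin K,\\
\E F_T(v)&\ge\ell^s,&\operatorname{Var}F_T(v)&\le0.82^s\,\ell^{2s}&&\text{if }v\in K.
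\end{align*}
\end{lemma}
\begin{proof}
The conditioning determines $\mathcal Q(T)$. After that, $F_T(v)$ depends only on the pairs between $v$ and $V\setminus W$, which gives independence.

For a set $P$ disjoint from $K$, let $w(P)$ be the number of $Q\in\mathcal Q(T)$ with $Q\setminus K=P$. Suppose $|P|=j$ and $w(P)>0$. Then $P$ is a clique, is completely joined to $T$, and has one vertex in each of $j$ classes. Fix these classes and choose the vertices of $P$ one at a time. By \lemref{regular}(a) and \eqref{key}, the number of choices is at most
\begin{equation}\label{count}
\prod_{h=0}^{j-1}2bn\,2^{-r-h}=(2bn\,2^{-r})^j\,2^{-j(j-1)/2}\le(\ell^2/\Lambda)^j\,2^{j(s-j)/2}.
\end{equation}
The other $s-j$ vertices of $Q$ are common neighbors of $P$ in $K$. So \lemref{regular}(b) gives
\begin{equation}\label{extend}
w(P)\le(1.5\,\ell\,2^{-j})^{s-j}.
\end{equation}

Products of independent uniform signs over distinct sets are orthonormal. If $v\notin K$, it follows that $F_T(v)$ has mean $0$ and variance $|\mathcal Q(T)|=\sum_Pw(P)$. By \eqref{count} and \eqref{extend}, this is at most
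\[
\sum_{j=0}^s\binom sj\Big(\frac{\ell^2}\Lambda\Big)^j\big(1.5\,\ell\,2^{-j/2}\big)^{s-j}
\le\Big(\frac{\ell^2}\Lambda+1.5\,\ell\Big)^s\le\Big(\frac{2\ell^2}\Lambda\Big)^s=2^{-(D+1)s}\ell^{2s}.
\]
If $v\in K$, then $F_T(v)=\sum_Pw(P)\prod_{u\in P}A_{uv}$. Since $T$ is true, the mean is $w(\emptyset)=\prod_i|V_i\cap K|\ge\ell^s$. The variance is
\[
\sum_{P\ne\emptyset}w(P)^2\le\sum_{j=1}^s\binom sj\Big(\frac{\ell^2}\Lambda\Big)^j\big(2.25\,\ell^2\,2^{-3j/2}\big)^{s-j}
\le\Big(\frac1\Lambda+0.8\Big)^s\ell^{2s},
\]
because $2.25\cdot2^{-3/2}<0.8$. Finally, $\Lambda>50$.
\end{proof}

\begin{cor}\label{correct}
The algorithm returns $K$, except with probability $\e^{-\Omega(ck)}$.
\end{cor}
\begin{proof}
Let $T$ be the first true seed. Its choice does not depend on the edges. Apply Chebyshev's inequality to \lemref{moments}. A non-clique vertex of $W$ enters $U_0(T)$ with probability at most $4\cdot2^{-(D+1)s}=m/(6n)$. A clique vertex of $W$ stays out with probability at most $4\cdot0.82^s\le1/20$. These events are independent. As in \corref{firstphase}, $U_0(T)\subseteq W$ is an $(\ell,m)$-hint except with probability $2^{-m}+2^{-\ell/2}$. It does not depend on the pairs inside $W$, so by \lemref{finish} the run from $T$ produces $K$, except with probability $\e^{-\Omega(\ell)}$.

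It remains to rule out other $k$-cliques. There are at most $(kn)^j$ sets of size $k$ with $j$ vertices outside $K$, and each contains at least $j(k-1)/2$ free pairs. So another $k$-clique exists with probability at most
\begin{equation}\label{unique}
\sum_{j\ge1}\big(kn\,2^{-(k-1)/2}\big)^j=\e^{-\Omega(k)}.
\end{equation}
Adding the error probabilities of Lemmas \ref{trueseed} and \ref{regular} completes the proof.
\end{proof}

\begin{proof}[Proof of \thmref{general}]
Since $ck=c^2\sqrt n$, \corref{correct} gives the failure probability, and only the running time is left. For a transversal $Q$, define
\begin{align*}
B_1[T_1,Q]&=\mathbf 1\{Q\text{ is a clique completely joined to }T_1\},\\
B_2[Q,(T_2,v)]&=\mathbf 1\{Q\text{ is completely joined to }T_2\}\prod_{u\in Q}A_{uv}.
\end{align*}
Then
\[
F_{(T_1,T_2)}(v)=(B_1B_2)[T_1,(T_2,v)].
\]
So step 3 is one matrix product, with outer dimensions at most $N$ and $nN$ and inner dimension at most $n^s$.

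Let $N_0=\lceil n^{(1+4\delta)s/\beta}\rceil$, so that $n^s\le N_0^\beta$. We have $2n/k\le n^{1/2+2\delta}$ and $r/2\le2s/\beta+1$, and therefore $N\le n^2N_0$. The product thus splits into at most $n^5$ products of shape $N_0\times N_0^\beta\times N_0$. Each takes time $O(N_0^{\omega(\beta)+\delta})$. This bound holds on our machine: take a fixed bilinear scheme over $\mathbb Q$ with exponent below $\omega(\beta)+\delta$, clear its denominators, and apply it recursively. The entries are $0$ or $\pm1$, so all the integers that arise have $O(\log N_0)$ bits.

Writing down $B_1$ and $B_2$ costs $n^{O(1)}N_0^{1+\beta}$, and step 4 costs $O(n^2N^2)$. As $\omega(\beta)\ge2\ge1+\beta$, the total time is $n^{O(1)}N_0^{\omega(\beta)+\delta}$. By \eqref{sbounds}, its logarithm to base $n$ is at most
\[
(1+4\delta)\,\frac{4(\omega(\beta)+\delta)}{8+\beta}\,\log\frac1c+O(\log(L+2)).
\]
Choose $\delta$ so that the coefficient of $\log(1/c)$ is at most $\theta(\beta)+\varepsilon/2$. The last term is at most $\frac\varepsilon2\log(1/c)+C$ for a suitable $C$.
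\end{proof}

\subsection{\texorpdfstring{Finding hidden cliques of size $n^\kappa$}{Finding polynomially small hidden cliques}}\label{polysmall}
For $k=n^\kappa$ with $\kappa<\frac12$, the seeding method guesses clique vertices until their common neighborhood has size $O(k^2)$. This takes time $n^{(1/2-\kappa)\log n+O(1)}$. Stopping earlier and applying \thmref{small} gives a smaller exponent for every $\kappa$.

\begin{theorem}
For every $0<\kappa<\frac12$ there is $\eta>0$ such that the hidden clique in $G(n,\frac12,\lceil n^\kappa\rceil)$ can be found in time $O(n^{(1/2-\kappa-\eta)\log n})$, with failure probability $\e^{-n^{\Omega(1)}}$.
\end{theorem}
\begin{proof}
Take $\delta\le1/20$ from \thmref{small} with $\varepsilon=1/32$, and let $\gamma=\frac12\min\{\delta,\frac12-\kappa\}$. Define $\nu$ by $k=\nu^{1/2-\gamma}$, so that $k^2\le\nu\le n$. Put $h=\lfloor\log(n/\nu)\rfloor$.

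A \emph{trial} picks $v_1,\dots,v_h$, each uniformly among the common neighbors of its predecessors. It is abandoned if it gets stuck, or if the size of the final common neighborhood is outside $[\nu/2,4\nu]$. Otherwise it runs the algorithm of \thmref{small} on that neighborhood, with clique size $k-h$. It accepts if the output together with $v_1,\dots,v_h$ is a $k$-clique. The constant $c$ of this smaller instance is $\Theta(\nu^{-\gamma})$, which is in the permitted range. So a trial costs $2^{\frac{31}{32}\gamma\log^2\nu+O(\log n)}$.

Fix a sequence of $j\le h$ distinct clique vertices. Its common neighborhood has size within a factor $2$ of $n2^{-j}$, except with probability $\e^{-\Omega(\nu)}$. For $j=h$, conditioning on this neighborhood exposes no pair inside it. So the call to \thmref{small} fails with probability $\e^{-\Omega(\nu^{1/2-2\gamma})}$. Imagine that the coins for the first call on each sequence are drawn in advance. There are $\e^{O(\log^2n)}$ sequences, so we may assume that none of these failures occurs. By \eqref{unique} we may also assume that $K$ is the only $k$-clique.

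A trial now picks only clique vertices with probability at least $1/R$, where $R=\prod_{j<h}(4n2^{-j}/k)$. Hence $\lceil kR\rceil$ trials find $K$, except with probability $\e^{-k}$. We have
\[
\log R=\tfrac12\log^2\frac nk-\tfrac12\log^2\frac\nu k+O(\log n)
=\big(\tfrac12-\kappa\big)\log^2n-\gamma\log^2\nu+O(\log n).
\]
The total time is thus $2^{(1/2-\kappa)\log^2n-\frac\gamma{32}\log^2\nu+O(\log n)}$. Since $\log\nu\ge2\kappa\log n$, we can take $\eta=\gamma\kappa^2/16$.
\end{proof}

\subsection{The least possible failure probability}
\thmref{linear} does not give the optimal constant in the exponent of the failure probability. If linear time is required only in expectation, the optimum is attained exactly.

\begin{theorem}
Fix $c>1/\sqrt\e$ and let $k=\lceil c\sqrt n\rceil$. There is an algorithm with expected running time $O(n^2)$ on $G(n,\frac12,k)$ whose failure probability is the minimum over all algorithms.
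\end{theorem}
\begin{proof}
Given $G$, the hidden clique is uniform among the $k$-cliques of $G$. So it suffices always to return a $k$-clique. Run the algorithm of \thmref{linear}. If its output is not a $k$-clique, let $t=\lceil4\log n\rceil$ and search as follows, for $j=0,1,2,\dots$ in turn. For every set $T$ of $t$ vertices, take $T$ together with its common neighbors and delete $j$ vertices in every possible way. Stop when a $k$-clique appears.

Let $X$ be the number of non-clique common neighbors of the first $t$ vertices of $K$. The search stops by $j=X$, so it takes time $\tau\le n^{t+X+O(1)}$. Since $\E n^{2X}\le(1+n^2\cdot n^{-4})^n=O(1)$, we have $\E\tau^2=n^{O(\log n)}$. The search is invoked with probability $\e^{-\Omega(\sqrt n)}$. By the Cauchy--Schwarz inequality it adds $o(1)$ to the expected time.
\end{proof}

\section{Discussion}
The strongest conceivable form of \thmref{linear} would cover every $c>0$. We have neither proved nor refuted it. An algorithm with running time $f(c)\,n^C$ for all $c>0$, for any fixed $C$, would find cliques of some size $o(\sqrt n)$ in polynomial time, by letting $c$ tend to zero slowly. This is widely believed to be impossible. Whether time $n^2\log^{O(1)}n$ suffices for a single constant below $1/\sqrt\e$ also remains open to our knowledge; see \cite{DM,Bandeira}.

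\thmref{small} shows that the exponent $\log(1/c)$ given by seeding is not optimal, even to first order. The coefficient in \thmref{general} would become $8/9$ if $\omega(1)=2$. It cannot go lower, since $\omega(\beta)\ge2$ and $\beta\le1$. A larger gain therefore needs another idea.

\begin{question}
Can hidden cliques of size $c\sqrt n$ be found in time $n^{o(\log(1/c))}$ as $c\to0$? If they cannot, what is the best coefficient of $\log(1/c)$?
\end{question}

\begin{thebibliography}{99}
\bibitem{AKS} N. Alon, M. Krivelevich and B. Sudakov. Finding a large hidden clique in a random graph. \emph{Random Structures Algorithms} 13 (1998), 457--466.
\bibitem{AYZ} N. Alon, R. Yuster and U. Zwick. Color-coding. \emph{J. ACM} 42 (1995), 844--856.
\bibitem{ABZ} A. Amanov, M. van den Berg and J. Zuiddam. Multiplying matrices via polynomials: exposition and barriers. arXiv:2610.30054, 2026.
\bibitem{Bandeira} A. S. Bandeira. Topics in Mathematics of Data Science, Open Problem 2.3. MIT OpenCourseWare 18.S096, 2015.
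\bibitem{DGP} Y. Dekel, O. Gurel-Gurevich and Y. Peres. Finding hidden cliques in linear time with high probability. \emph{Combin. Probab. Comput.} 23 (2014), 29--49. arXiv:1010.2997.
\bibitem{DM} Y. Deshpande and A. Montanari. Finding hidden cliques of size $\sqrt{N/e}$ in nearly linear time. \emph{Found. Comput. Math.} 15 (2015), 1069--1128.
\bibitem{FR} U. Feige and D. Ron. Finding hidden cliques in linear time. \emph{AofA 2010}, 189--204.
\bibitem{Feller} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol. II. Wiley, 1971.
\bibitem{HWX} B. Hajek, Y. Wu and J. Xu. Recovering a hidden community beyond the Kesten--Stigum threshold in $O(|E|\log^*|V|)$ time. arXiv:1510.02786, 2015.
\bibitem{HS} S. Hirahara and N. Shimizu. Planted clique conjectures are equivalent. ECCC TR24-058, 2024.
\bibitem{Jerrum} M. Jerrum. Large cliques elude the Metropolis process. \emph{Random Structures Algorithms} 3 (1992), 347--359.
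\bibitem{Kucera} L. Ku\v cera. Expected complexity of graph partitioning problems. \emph{Discrete Appl. Math.} 57 (1995), 193--212.
\bibitem{KM} D. Kunisky and S. Mao. Improved polynomial-time algorithms for detecting and recovering planted $\Theta(\sqrt n)$-cliques. arXiv:2609.24780, 2026.
\bibitem{MU} M. Mitzenmacher and E. Upfal. \emph{Probability and Computing}, 2nd ed. Cambridge University Press, 2017.
\bibitem{NP} J. Ne\v set\v ril and S. Poljak. On the complexity of the subgraph problem. \emph{Comment. Math. Univ. Carolin.} 26 (1985), 415--419.
\bibitem{OpenAI} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math, 2026.
\bibitem{Uznanski} P. Uzna\'nski. Rectangular matrix multiplication from polynomial products. arXiv:2610.10494, 2026.
\bibitem{Valiant} G. Valiant. Finding correlations in subquadratic time, with applications to learning parities and the closest pair problem. \emph{J. ACM} 62 (2015), Article 13.
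\bibitem{VXXZ} V. Vassilevska Williams, Y. Xu, Z. Xu and R. Zhou. New bounds for matrix multiplication: from alpha to omega. \emph{SODA 2024}.
\end{thebibliography}

\appendix
\section{Concentration inequalities}\label{app}
The following facts are standard; see \cite[Ch.~XVI]{Feller} and \cite[Ch.~4]{MU}. Below, $\epsilon_1,\epsilon_2,\dots$ are independent uniform signs.

\begin{theorem}[Berry, Esseen]\label{BE}
If $\sum_ia_i^2=1$, then
\[
\sup_z\Big|\pr\Big(\sum_ia_i\epsilon_i\le z\Big)-\pr(Z\le z)\Big|=O\big(\max_i|a_i|\big).
\]
\end{theorem}

\begin{theorem}[Hoeffding]\label{hoeffding}
Let $X$ be a sum of independent variables whose ranges are intervals of lengths $l_i$. For $z>0$, both $\pr(X\ge\E X+z)$ and $\pr(X\le\E X-z)$ are at most $\exp(-2z^2/\sum_il_i^2)$. In particular,
\[
\pr\Big(\sum_ia_i\epsilon_i\ge z\Big)\le\exp\Big(-\frac{z^2}{2\sum_ia_i^2}\Big).
\]
\end{theorem}

\begin{theorem}[Chernoff]\label{chernoff}
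Let $X$ be a sum of independent indicators, let $\mu\ge\E X$, and let $0<\zeta\le1$. Then
\[
\pr\big(X\ge(1+\zeta)\mu\big)\le\e^{-\zeta^2\mu/3},\qquad
\pr\big(X\le(1-\zeta)\E X\big)\le\e^{-\zeta^2\E X/2}.
\]
Moreover, $\pr(X\ge z)\le2^{-z}$ for every $z\ge6\,\E X$.
\end{theorem}

\end{document}
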